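\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\Mg}{\overline{\mathcal{M}}_g}
\newcommand{\Pic}{\mathrm{Pic}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\title{Recovering a stable curve from the stable limit\\ of its symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $2\le d\le g-1$, taking the canonical model of the $d$-th symmetric power of a curve of genus $g$ extends to a morphism from the moduli stack of stable curves to the moduli stack of stable varieties. This morphism is shown to be a closed immersion exactly when $d\le g-3$. In that range the irreducible component containing the symmetric powers is therefore isomorphic to the moduli stack of stable curves. For $d=g-2$ the fibers of the morphism are determined.
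\end{abstract}

\section{Introduction}

Let $C$ be a stable curve of genus $g$, given as a limit of smooth curves $C_t$, and fix $d$ with $2\le d\le g-1$. The symmetric powers $C_t^{(d)}$ are of general type, so their canonical models have a limit $X(C)$ in the moduli stack $\sM$ of stable varieties. The limit does not depend on the smoothing, and $C\mapsto X(C)$ defines a morphism
\[
\phi_d:\Mg\rightarrow\sM .
\]
We ask how much of $C$ can be recovered from $X(C)$. The answer is as follows.
\begin{enumerate}
\item If $d\le g-3$, then $\phi_d$ is a closed immersion. It identifies $\Mg$ with an irreducible component of $\sM$, and every isomorphism $X(C)\cong X(C')$ comes from a unique isomorphism $C\cong C'$ (Theorem \ref{main}). This component is never a connected component (Example \ref{extra}).
\item If $d=g-2$, then $X(C)$ forgets the moduli of the trees of rational curves in $C$ all of whose nodes are separating, and nothing else (Theorem \ref{axis}). In particular $\phi_{g-2}$ is not finite.
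\item If $d=g-1$, then $\phi_d$ is not finite (Example \ref{last}). We do not determine its fibers.
\end{enumerate}
Along the way we list the irreducible components of $X(C)$ for $d\le g-2$ (Theorem \ref{components}).

The variety $X(C)$ arises from the Hilbert scheme of $C$ by flips and contractions, which can remove many components. We avoid following these steps by working with the systems $|\omega_X\otimes N|$, $N\in\Pic^0X$, which they do not affect. These systems are exterior powers of the paracanonical systems of $C$. For special $N$ they have a fixed divisor made up of the cycles through one point of $C$. These divisors force an isomorphism of stable limits to respect the exterior power structure, and so to give a projective equivalence of paracanonical curves. To see the rational trees we must repeat the argument with a hyperplane in a vector space of dimension $g-1$. The hyperplane has to have dimension greater than $d$, which gives the bound $d\le g-3$.

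The closest earlier work is that of van Opstall \cite{vo}, who constructed $\phi_2$ from the relative Hilbert scheme. He states that it is an isomorphism of coarse spaces onto its image for all $g\ge3$. His argument recovers the curve from a minimal model of the degeneration, which can carry more information than the stable limit, and by (2) and (3) the statement fails for $g=4$ and $g=3$. Result (1) proves it for $g\ge5$, on the level of stacks, and extends it to the largest possible range of $d$. For smooth curves the reconstruction goes back to Martens \cite{martens}, with a version for families in \cite{krm}, and the deformation theory is due to Fantechi \cite{fantechi}. Paracanonical systems on smooth symmetric powers are studied in \cite{sheridan}. The analogous problem for products is treated in \cite{bhps}, and for compactified Jacobians in \cite{cv,app}.

\section{Moduli of stable varieties}

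We work over $\C$. A \emph{stable variety} is a connected projective scheme with semi-log canonical singularities and ample canonical class. For stable and locally stable families we follow \cite{kollar}. We use the following results.

\begin{theorem}\label{facts}
\begin{enumerate}
\item Stable varieties of fixed dimension and volume form a proper Deligne--Mumford stack $\sM$ with projective coarse space $M$ \cite{kollar}.
\item Let $\sH\to B$ be a projective, locally stable morphism to a smooth variety. Suppose that $\sH$ has canonical singularities and that the general fiber is of general type. Then the relative canonical model exists \cite{bchm} and is a stable family \cite[Corollary 4.57]{kollar}.
\item Let $\sX\to F$ be a stable family of relative dimension $d$ over a smooth projective curve. Then $\omega_{\sX/F}$ is nef, and $c_1(\omega_{\sX/F})^{d+1}>0$ unless $F\to M$ is constant \cite{px}.
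\item If $C$ is a smooth nonhyperelliptic curve, every small deformation of $C^{(d)}$ is the symmetric power of a deformation of $C$ \cite{fantechi}.
\end{enumerate}
\end{theorem}

Irreducible components of $\sM$ and $M$ are given their reduced structure.

\section{Hilbert schemes and paracanonical systems of nodal curves}

Let $\sC\to B$ be the universal curve over an affine \'etale chart of $\Mg$, and let $\omega$ be its dualizing sheaf. Put $\sH=\mathrm{Hilb}_d(\sC/B)$. By Ran \cite{ran}, $\sH\to B$ is analytically locally a product of maps $(u,v)\mapsto uv$ and a smooth map. The components of a fiber $H=\mathrm{Hilb}_d(C)$ are indexed by multidegrees, and the general point of each consists of $d$ distinct smooth points. We have
\begin{equation}\label{canonical}
\omega_{\sH/B}=\det\omega^{[d]},
\end{equation}
where $\omega^{[d]}$ is the vector bundle with fiber $H^0(Z,\omega|_Z)$ at $Z$. Indeed, outside codimension two $\sH$ is locally a fibered product of copies of $\sC$ and of symmetric powers of smooth curves, and there the formula is standard.

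Let $\rho:\sH\dashrightarrow\sX$ be the relative canonical model. It is a stable family, and its formation commutes with smooth base change. This defines $\phi_d$. For a stable curve $C$ over any base, $X=X(C)$ denotes the corresponding pullback of $\sX$.

\subsection{Line bundles on the stable limit}

Let $J=J(C)$ be the group of line bundles of multidegree zero, with identity written $0$. For $\alpha\in J$ put $V_\alpha=H^0(C,\omega\otimes\alpha)$. If $\alpha\neq0$, then $H^1(\omega\otimes\alpha)=0$ and $\dim V_\alpha=g-1$.

\begin{proposition}\label{pic}
Let $C$ be a stable curve over a local Artinian $\C$-algebra $R$ with residue field $\C$. There is a natural isomorphism $J\to\Pic^0_{X/R}$, $\alpha\mapsto N_\alpha$. If $\alpha$ is nontrivial on the closed fiber, then
\[
H^0(X,\omega_X\otimes N_\alpha)=\wedge^dV_\alpha .
\]
\end{proposition}

\begin{proof}
We may assume that $\sC\to B$ has a section. Replace $B$ by the relative Jacobian, let $\alpha$ be a Poincar\'e bundle, and write $\pi$ for every projection to $B$. Let $N$ be the norm of $\alpha$ along the universal subscheme. It is a line bundle on $\sH$ which is numerically trivial over $B$. By the contraction and basepoint-free theorems \cite[3.24, 3.25]{km}, it descends through each step of a minimal model program, and then to $\sX$. So we get a line bundle $N$ on $\sX$ with the same pullback to a common resolution. The construction is multiplicative in $\alpha$.

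The bundle $N$ is also pulled back from the relative symmetric power $\mathcal S$. Both $\sX$ and $\mathcal S$ have rational singularities, since $\sX$ is canonical and $\mathcal S$ is a finite quotient of a variety with toric singularities. Grauert--Riemenschneider vanishing and the K\"unneth formula give
\begin{align*}
R\pi_*(\omega_{\sX/B}\otimes N)&=R\pi_*(\omega_{\sH/B}\otimes N)\\
&=R\pi_*(\omega_{\mathcal S/B}\otimes N)
=\bigl(R\pi_*(\omega\otimes\alpha)^{\otimes d}\bigr)^{\mathrm{sign}}.
\end{align*}
Since $\sX\to B$ is flat and Cohen--Macaulay, the two outer terms commute with base change. This proves the formula for $H^0$.

Over $\C$ it also gives $h^i(\omega_X)=\binom g{d-i}$, and so $h^1(\sO_X)=g$. The homomorphism $J\to\Pic^0X$ is injective because $\binom{g-1}d\ne\binom gd$. It is therefore an isomorphism. The same holds over $R$ because $J$ is flat.
\end{proof}

On $\sH$, the section $\eta_1\wedge\dots\wedge\eta_d$ is the determinant of the restrictions of the $\eta_i$ to the universal subscheme.

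\subsection{Semistable subschemes}

A \emph{subcurve} is a nonempty union of components. For a subcurve $A$ of a connected nodal curve $C$, let $\delta_A$ be the number of points in which $A$ meets the other components. Put $n(A)=\chi(\omega_C|_A)$. If $A$ is connected of arithmetic genus $g_A$, then
\[
n(A)=g_A+\delta_A-1 .
\]
Let $A\wedge A'$ be the union of the common components of $A$ and $A'$, and set $n(\emptyset)=0$. Then
\begin{equation}\label{submod}
n(A\cup A')=n(A)+n(A')-n(A\wedge A')-e,
\end{equation}
where $e$ is the number of isolated points of $A\cap A'$.

A \emph{tail} is a subcurve with $\delta_A=1$. On a stable curve of genus at least three we have $n(A)\ge1$, with equality only for the \emph{elliptic tails}, those of arithmetic genus one. These are irreducible and pairwise disjoint. The \emph{core} is the union of the remaining components. The \emph{blocks} of $C$ are the connected pieces obtained by cutting $C$ at all separating nodes. Thus $J(C)=\prod J(K)$, the product being over the blocks $K$.

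\begin{definition}
A finite subscheme $Z\subset C$ is \emph{semistable} if $\mathrm{length}(Z\cap A)\le n(A)$ for every subcurve $A$. A subcurve for which equality holds is \emph{tight}. A semistable $Z$ is \emph{slack} if no subcurve is tight.
\end{definition}

For a sheaf $F$ on $C$ put
\[
W(F)=\{\alpha\in J: H^0(F\otimes\alpha^{-1})\neq0\}.
\]
The next lemma is a variant of Beauville's \cite[Lemma 2.1]{beauville}; see also \cite{alexeev}.

\begin{lemma}\label{count}
Let $F$ be a torsion-free sheaf of rank one on a connected nodal curve, all of whose subsheaves have $\chi\le0$. Then $W(F)\ne J$. Outside a subset of codimension two in $J$, each $\alpha\in W(F)$ satisfies $F'\otimes\alpha^{-1}\cong\sO_A(Z)$, where
\begin{enumerate}
\item $A$ is a connected partial normalization of a subcurve;
\item $F'$ is a line bundle on $A$ with $\chi(F')=0$, whose direct image is a subsheaf of $F$;
\item $Z$ is an effective divisor on the smooth locus of $A$.
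\end{enumerate}
\end{lemma}

\begin{proof}
View $F$ as a line bundle on a partial normalization. Given a nonzero section of $F\otimes\alpha^{-1}$, take a connected component of the set where it does not vanish. Complete it to a curve $A$ by adding smooth points. Let $F'$ be the pullback of $F$ to $A$, twisted down by those added points which lie over nodes. Then $F'$ is a subsheaf of $F$, and $F'\otimes\alpha^{-1}\cong\sO_A(Z)$ with $Z$ effective on the smooth locus, of degree $g_A-1+\chi(F')$. There are finitely many possible $A$, and $J\to J(A)$ is surjective. So $\alpha$ lies in one of finitely many subsets of codimension at least $1-\chi(F')$.
\end{proof}

\begin{lemma}\label{indep}
A finite subscheme $Z$ imposes independent conditions on $V_\alpha$ for some $\alpha\ne0$ if and only if it is semistable. It then does so for general $\alpha$. If $Z$ is slack, the exceptional $\alpha$ have codimension at least two.
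\end{lemma}

\begin{proof}
By duality, the conditions are dependent exactly when $\alpha\in W(F)$, where $F=\mathcal Hom(I_Z,\sO_C)$. The largest subsheaf of $F$ supported on $A$ is dual to $I_{Z\cap A}\cdot\omega|_A$. Its Euler characteristic is therefore $\mathrm{length}(Z\cap A)-n(A)$. If this is positive for some $A$, then $W(F)=J$. Otherwise apply Lemma \ref{count}.
\end{proof}

We record two consequences for a stable curve $C$.

First, consider the paracanonical maps $\gamma_\alpha:C\dashrightarrow\Pro(V_\alpha^*)$ to the space of lines in $V_\alpha^*$. All points of the core are semistable, and all but finitely many are slack. So for general $\alpha$ the system $V_\alpha$ has no base point on the core. The map $\gamma_\alpha$ contracts each elliptic tail to the image of its point of attachment. Every subscheme of length two of the core is semistable. By Noetherian induction, \emph{the core is embedded by a product of finitely many $\gamma_\alpha$, and the $\alpha$ may be taken from any Zariski dense subset of $J$.}

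Second, let $Z$ be semistable of length $d$. For general $\alpha$ there are elements of $\wedge^dV_\alpha$ and $\wedge^dV_{\alpha^{-1}}$ which do not vanish at $Z$. They extend to the family, and their product is a bicanonical form. Hence $\rho$ is a crepant morphism near $Z$. The divisor on $\sX$ of the first section pulls back to its divisor on $\sH$ near $Z$, so it misses $\rho(Z)$. Thus $\omega_X$ is invertible at $\rho(Z)$, and sections of $\omega_X\otimes N_\alpha$ can be evaluated there by evaluating them at $Z$.

We identify a smooth point $z\in C$ with its evaluation functional in $V_\alpha^*$, which is defined up to a unit. For a semistable set $D=\{z_1,\dots,z_d\}$ of smooth points and any $\alpha\neq0$, evaluation at $\rho(D)$ is then
\[
[D]=z_1\wedge\dots\wedge z_d\in\wedge^dV_\alpha^*.
\]
This also holds over Artinian rings. We write $\langle D\rangle$ for the span of the $z_i$. Note that $\rho(D)$ is a base point of $\omega_X\otimes N_\alpha$ exactly when $\alpha\in W(\sO(D))$.

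\section{The stable limit}

In this section $C$ is a stable curve over $\C$ and $d\le g-2$.

\subsection{Points where nothing is contracted}

\begin{lemma}\label{localiso}
\begin{enumerate}
\item The map $\rho:\sH\dashrightarrow\sX$ is a local isomorphism at each slack subscheme of $C$, and is injective on the set of these.
\item Let $E$ be an elliptic tail. There is a set $D_0$ of $d-1$ smooth points outside $E$ such that, for every $z\in E$, the subscheme $z+D_0$ is semistable with $E$ as its only tight subcurve, and $\rho$ is a local isomorphism at $z+D_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Zariski's main theorem, $\rho$ is a local isomorphism wherever it is quasi-finite. Two semistable subschemes with the same image have the same span in $V_\alpha^*$ for general $\alpha$. If $Z$ is slack, every subscheme of length $d+1$ containing $Z$ is semistable. So no other subscheme of length $d$ has the same span as $Z$. This proves (1).

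For (2), let $C_1$ be the complement of $E$, a curve of genus $g-1$. Its function $n_1$ satisfies $n_1(A)=n(A\cup E)-1\ge1$. Take a maximal slack set $D_1$ of general points on $C_1$. By maximality every component lies in a subcurve $A$ with $\deg_AD_1=n_1(A)-1$. By (\ref{submod}), the union of two such subcurves which meet is another one. Hence $C_1$ is one, and $\deg D_1=g-3\ge d-1$. Let $D_0\subset D_1$ have $d-1$ elements.

For $A\subset C_1$ we have $n(A)=n_1(A)+1$ if $A$ meets $E$, and $n(A)=n_1(A)$ otherwise. It follows that $z+D_0$ is semistable and that only $E$ is tight. So $z+D_0+y$ is semistable for every point $y\notin E\cup D_0$. Near $z+D_0$, the fiber of $\rho$ therefore lies on the irreducible curve $E+D_0$. This curve is not contracted, since $\omega_H$ has degree one on it by (\ref{canonical}).
\end{proof}

\subsection{The irreducible components}

The irreducibility in the next lemma is due to Caporaso \cite{caporaso}.

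\begin{lemma}\label{theta}
Let $K$ be a connected nodal curve of positive genus. Let $L$ be a line bundle on $K$ with $\chi(L)=0$, all of whose proper nonzero subsheaves have $\chi<0$.
\begin{enumerate}
\item If $u$ is a smooth point, a general effective divisor with the multidegree of $L(u)$ has $h^0=1$.
\item $W(L)$ is an irreducible divisor, and it determines $L$ among all such line bundles. In particular no nonzero translation preserves it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be a node, with ideal $I_e$. A subsheaf of $I_eL(u)$ meets $L$ in a proper subsheaf of $L$, and the intersection has colength at most one in it. So Lemma \ref{count} applies to $I_eL(u)$ as well as to $L$. Hence a general twist of $L(u)$ has exactly one section, and this section vanishes at no node. Now (1) follows by semicontinuity.

The set $W(L)$ is defined by a determinant. It is nonempty, since the hypothesis forces $L$ to have nonnegative degree on every component. By Lemma \ref{count} it is the closure of the set of $\alpha$ with $L\otimes\alpha^{-1}\cong\sO(Z)$, where $Z$ is effective on the smooth locus. So it is an irreducible divisor, and for general $\alpha\in W(L)$ we may take $Z$ general.

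By (1), a smooth point $w$ lies in $Z$ if and only if $\sO(Z+u-w)$ has a section for general $u$ on the component of $w$. This says that $\alpha(w-u)\in W(L)$. Thus $W(L)$ and $\alpha$ determine $Z$, and hence $L$.
\end{proof}

Call a multidegree of total degree $d$ \emph{admissible} if the sets of smooth points with this multidegree are semistable and every connected tight subcurve is a tail.

\begin{proposition}\label{generic}
Let $D$ be a general divisor of an admissible multidegree, and let $Y$ be the union of its tight subcurves.
\begin{enumerate}
\item $Y$ is a disjoint union of tails. The divisorial components of $W(\sO(D))$ correspond bijectively to the blocks $K\subset Y$ of positive genus. The component corresponding to $K$ has stabilizer $\ker(J\to J(K))$.
\item Among general divisors of admissible multidegrees, $D$ is determined by $W(\sO(D))$ and by its spans $\langle D\rangle\subset V_\alpha^*$ for a dense set of $\alpha$.
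\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{submod}), unions and connected components of tight subcurves are tight. So $Y$ is a disjoint union of tight tails. A tail $T'$ properly contained in a tight tail $T$ is also tight. Indeed, the subcurve between them has $\delta=2$, so it carries at most $g_T-g_{T'}$ points of $D$. Thus the connected tight subcurves are exactly the tails contained in $Y$, and $D$ has degree $g_K$ on each block $K\subset Y$.

For such a block, let $s_K\in K$ be the node leading towards $C\setminus Y$. Put $L_K=\sO_K(D|_K-s_K)$, so that $\chi(L_K)=0$. Let $A$ be a connected proper subcurve of $K$. Let $A^+$ be its union with the tails in $Y$ attached to it at separating nodes other than $s_K$. The largest subsheaf of $L_K$ supported on $A$ has Euler characteristic $\deg_{A^+}D-n(A^+)$. This is negative, because $\delta_{A^+}\ge2$. So Lemma \ref{theta} applies to $L_K$ if $g_K>0$. If $g_K=0$, then $W(L_K)$ is empty.

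For a tail $T\subset Y$ let $F_T$ be the largest subsheaf of $\sO(D)$ supported on $T$. By Lemma \ref{count}, $W(\sO(D))$ agrees with $\bigcup_TW(F_T)$ outside codimension two. Each $F_T$ is a successive extension of the $L_K$ with $K\subset T$. Since these all have $\chi=0$, the set $W(F_T)$ is the union of the inverse images of the $W(L_K)\subset J(K)$. This proves (1).

A smooth point $y\notin D$ lies in $\langle D\rangle$ for general $\alpha$ exactly when $D+y$ is not semistable, that is, when $y\in Y$. So the spans determine $Y$ and the part of $D$ outside $Y$. By Lemma \ref{theta}, $W(\sO(D))$ then determines each $L_K$, and $L_K$ determines $D|_K$.
\end{proof}

Suppose $A$ is a smooth component of $C$ and $D|_A$ moves in a pencil. Keeping the rest of $D$ fixed, we get a rational curve $\ell\subset H$. By (\ref{canonical}),
\begin{equation}\label{pencil}
\deg\omega_H|_\ell=\chi(\omega|_A(-D))=n(A)-\deg_AD .
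\end{equation}

\begin{theorem}\label{components}
The components of $H$ of admissible multidegree are mapped birationally by $\rho$ onto distinct components of $X$. Every component of $X$ arises in this way.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{generic}(2), since $\rho(D)$ determines the data listed there.

For the second, restrict to a general curve $\Delta\subset B$ through $[C]$. Then $\sH_\Delta$ has Gorenstein toric singularities, and $\sX_\Delta$ is its relative canonical model because $\sM$ is separated. So each component of $X$ comes from a component of $H$, and $\sH_\Delta\dashrightarrow\sX_\Delta$ is an isomorphism at a general point $D$ of the latter. Pluricanonical forms of sufficiently divisible degree extend from $\sX_\Delta$ to $\sX$. Hence they generate near $D$ on $\sH$, and $\rho$ is a quasi-finite morphism on a neighborhood of $D$ in $\sH$.

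Suppose $D$ is not admissible. Then some connected proper subcurve $A$ has $\deg_AD\ge n(A)$ and $\deg_AD>g_A$. Since $\sH\to B$ is smooth at $D$, we can move $(C,D)$ inside this neighborhood so as to smooth exactly the singular points of $A$. Now $D|_A$ moves in a pencil. By (\ref{pencil}), $\omega_H$ has degree at most zero on this pencil, which contradicts quasi-finiteness.
\end{proof}

\section{Global moduli results}

A \emph{spine} of a stable curve is a connected component of the union of its blocks of genus zero. It is a tree of smooth rational curves, all of whose nodes separate $C$. Any two smooth points on one component of a spine are linearly equivalent on $C$.

\subsection{Recovering points of the curve}

Assume $d\le g-2$. Let $C$ be a stable curve over $\C$, let $C'$ be a stable curve over $R$, and let
\[
\psi:X(C)\times\mathrm{Spec}\,R\rightarrow X(C')
\]
be an isomorphism. We treat two cases together:
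\begin{enumerate}
\item[(I)] $R=\C$;
\item[(II)] $R=\C[\epsilon]/(\epsilon^2)$, $C'$ is a deformation of $C$, and $\psi$ is the identity on the closed fiber.
\end{enumerate}
We identify the two sides by $\psi$, and mark objects belonging to $C'$ with a prime. A point of $C'$ means an $R$-point, and semistability refers to the closed fiber. By Proposition \ref{pic}, $\psi$ gives an isomorphism $\alpha\mapsto\alpha'$ of Jacobians. For $0\neq\alpha\in J$ it also gives an isomorphism
\[
\Psi_\alpha:\wedge^dV_\alpha^*\otimes R\rightarrow\wedge^d(V'_{\alpha'})^*,
\]
defined up to a unit. For a smooth point $p$ put $\Lambda_p=p\wedge\wedge^{d-1}V_\alpha^*\otimes R$. This is the annihilator of $\wedge^dH^0(\omega\otimes\alpha(-p))$.

Let $G$ be a component of $C$. Let $L$ be a line bundle of degree one on $G$ and degree zero on the other components, and put $U=H^0(\omega\otimes L^{-1})$. For a smooth point $p\in G$ put $\alpha_p=L^{-1}(p)\in J$, and let $U_p\subset V_{\alpha_p}$ be the image of $U$. ``Almost all'' will mean all but finitely many.

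\begin{lemma}\label{transfer}
Assume that $m=\dim U>d$ and that $U$ does not vanish identically on $G$. Assume also that, for almost all $p$, we have $\alpha_p\neq0$ and $\psi$ identifies $\wedge^dU_p\otimes R$ with $\wedge^dU'_p$ for some direct summand $U_p'\subset V'_{\alpha_p'}$. Then for almost all $p\in G$ there is a smooth point $p'$ of $C'$ with the following properties.
\begin{enumerate}
\item $U'_p$ vanishes at $p'$, but not on the whole component of the closed fiber through $p'$. In case (II), $p'$ lifts $p$.
\item There is a semistable set $Q\ni p'$ of $m$ smooth points such that $[D']\in\Psi_\alpha(\Lambda_p)$ for all $\alpha\neq0$ and all $d$-element subsets $D'\subset Q$ containing $p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe a divisor on $X$. Let $\Omega_p\subset X$ be the open set where $\omega_X$ is invertible and some element of $\wedge^dU_p$ does not vanish. Fix a general point $q\in G$. By openness in $p$,
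\begin{equation}\label{moving}
\text{each point of $\Omega_q$ lies in $\Omega_p$ for almost all $p$.}
\end{equation}
By Theorem \ref{components} there is a dense open set $X^\circ\subset X$ which both $\rho$ and $\rho'$ identify with an open set of semistable configurations of distinct smooth points.

The identifications $U_q=U=U_p$ give an isomorphism $\lambda:\wedge^dU_q\to\wedge^dU_p$. On $H$, it is multiplication by the norm of the rational section of $\sO(p-q)$ with divisor $p-q$. Since $X$ is reduced, there is a section $\sigma$ of $N_{\alpha_p}\otimes N_{\alpha_q}^{-1}$ on $\Omega_q$ such that
\[
\lambda(\eta)=\sigma\eta\qquad\text{for all }\eta\in\wedge^dU_q .
\]
Its zero scheme $Z_p$ has support $\Omega_q\setminus\Omega_p$. By (\ref{moving}), for almost all $p$ it is a Cartier divisor whose generic points lie in $X^\circ$. There it is the reduced divisor of configurations containing $p$. As $X$ is Cohen--Macaulay, $Z_p$ is reduced. Hence
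\begin{equation}\label{vanish}
\wedge^dH^0(\omega\otimes\alpha(-p))\text{ vanishes on }Z_p\text{ for all }\alpha\ne0 .
\end{equation}
Almost every $p$ lies in a set $D$ of $d$ smooth points imposing independent conditions on $U_q$. Such a set is semistable, and $\rho(D)\in Z_p$. So $Z_p\neq\emptyset$.

Now we look at $Z_p$ from the side of $C'$. Call a set of smooth points of $C'$ \emph{free} if it is part of a basis of $(U'_q)^*$. Free sets are semistable, and each extends to a free set of $m$ points. If $D'$ is free with $d$ elements, then $\rho'(D')$ lies in $\Omega_q$, and
\begin{equation}\label{dual}
\lambda^*[D']_p=\sigma(D')\,[D']_q .
\end{equation}
Here the subscripts indicate that the wedge is taken in $(U'_p)^*$ or in $(U_q')^*$, and $\sigma(D')\in R$ is the value of $\sigma$ at $\rho'(D')$ in suitable trivializations.

We claim that there is a free set $S+a+b$ of $d+1$ points such that $\sigma(S+a)$ is a unit and $\sigma(S+b)=0$. In case (I), $\sigma$ vanishes on some free $d$-sets but not on all, since $Z_p$ is a divisor meeting $X^\circ$. Any two free $d$-sets are joined by a chain of free $d$-sets in which consecutive members have a free union of $d+1$ points. To see this, extend both to bases and join the bases by single exchanges; consecutive bases share $m-1\ge d$ elements. Some step of such a chain gives the claim. In case (II), take a free set $S+a+p$ on the closed fiber and lift $S$ and $a$ arbitrarily. The function $z\mapsto\sigma(S+z)$ has a simple zero at $p$ on the closed fiber, so it vanishes at a lift $b$ of $p$.

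By (\ref{dual}), $S+a$ is part of a basis of $(U'_p)^*$ and $[S+b]_p=0$. So $b=\sum_{c\in S}\mu_cc$ in $(U'_p)^*$, with $\mu_c\in R$. For $c\in S$ put $D_c=S-c+a+b$. Then $[D_c]_p=\pm\mu_c[S+a]_p$. Applying $\lambda^*$ gives
\[
\sigma(D_c)\,[D_c]_q=\pm\mu_c\,\sigma(S+a)\,[S+a]_q .
\]
The two wedges here are distinct members of a basis, so $\mu_c=0$. Thus $U'_p$ vanishes at $p'=b$.

On each component where $U_q'$ is not identically zero, choose in advance a point belonging to a free $d$-set. By (\ref{moving}), $U'_p$ does not vanish at these points for almost all $p$. This completes (1).

Finally, extend $p'$ to a free set $Q$ of $m$ points. If $p'\in D'\subset Q$, then $[D']_p=0$, so $\sigma(D')=0$ by (\ref{dual}). Thus $\rho'(D')$ is an $R$-point of $Z_p$, and (2) follows from (\ref{vanish}).
\end{proof}

The lemma applies to every component $G$ outside the spines. It is enough to find $L$ with $h^0(L)=h^0(L(p))=1$ for general $p\in G$. For then $m=g-1$ and $U_p=V_{\alpha_p}$, and we can take $U'_p=V'_{\alpha'_p}$. We use the fact that $h^0(K,\sO(p))=1$ for a smooth point $p$ of a block $K$ of positive genus. (A second section would show that the component through $p$ is a smooth rational curve with only separating nodes.) There are two cases.
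\begin{enumerate}
\item[(a)] $G$ contains no separating node. Its complement has $c\le\delta_G/2$ connected components. So $H^0(\omega)$ restricts to a space of dimension $g_G+\delta_G-c\ge2$ on $G$. Take $L=\sO(y)$ with $y\in G$ general.
\item[(b)] $G$ contains a separating node $s$. Let $K$ be the block containing $G$, and let $K_1$ be any block of positive genus on the other side of $s$. Take $L$ to be $\sO(s)$ on $K$, nontrivial of multidegree zero on $K_1$, and trivial on the other blocks. Sections of $L$ and of $L(p)$ vanish beyond $s$. Hence $h^0(L)=h^0(K,\sO)=1$ and $h^0(L(p))=h^0(K,\sO(p))=1$.
\end{enumerate}

\begin{lemma}\label{linear}
For general $\alpha$ there is an isomorphism $\tau_\alpha:V_\alpha^*\otimes R\to(V'_{\alpha'})^*$ such that $\Psi_\alpha=\wedge^d\tau_\alpha$ up to a unit. For any pair $p,p'$ given by Lemma \ref{transfer}, we have $\tau_\alpha\gamma_\alpha(p)=\gamma'_{\alpha'}(p')$ for general $\alpha$.
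\end{lemma}

\begin{proof}
Choose a set $P$ of $g$ general points outside the spines which impose independent conditions on $H^0(\omega)$. Any $g-1$ of them form a semistable set, since $h^0(\omega|_A)=n(A)$ for proper subcurves $A$. So any $g-1$ of them form a basis of $V_\alpha^*$ for general $\alpha$.

Apply Lemma \ref{transfer} to each $p\in P$, using (a) or (b). For general $\alpha$ the set $Q$ is a basis, so the $[D']$ in that lemma span $\Lambda_{p'}$. Comparing ranks gives $\Psi_\alpha(\Lambda_p)=\Lambda_{p'}$.

Let $D\subset P$ have $d$ elements, and let $D'$ consist of the corresponding points $p'$. The intersection of the $\Lambda_p$ for $p\in D$ is the line spanned by $[D]$. If $D'$ spanned a space of dimension $k<d$ on the closed fiber, the intersection of the $\Lambda_{p'}$ there would have dimension $\binom{g-1-k}{d-k}>1$. So $D'$ is independent, and $\Psi_\alpha[D]=u_D[D']$ for a unit $u_D$. Since $\Psi_\alpha$ is surjective, any $g-1$ of the $p'$ form a basis.

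Scale the points so that $\sum p=0$ and $\sum p'=0$, and define $\tau_\alpha(p)=p'$. For $S\subset P$ with $d-1$ elements, the only linear relation among the vectors $[S]\wedge p$, $p\in P\setminus S$, is that their sum is zero. The same holds on $C'$. Hence $u_{S+p}$ does not depend on $p$, and so all the $u_D$ are equal. This proves the first assertion.

For the second, Lemma \ref{transfer}(2) gives $\tau_\alpha(p)\in\langle D'\rangle$ whenever $p'\in D'\subset Q$. As $m>d$, these spans intersect in $Rp'$.
\end{proof}

\emph{If $d\le g-3$, Lemma \ref{transfer} also applies to each component $G$ of a spine.} Take $L=\alpha^{-1}(y)$ with $\alpha\in J$ and $y\in G$ general. Then $\alpha_p=\alpha$ for all $p$, and $U_p$ is the hyperplane of $V_\alpha$ annihilated by $p$. Its dimension is $g-2>d$. It does not vanish on $G$, because pairs of points on $G$ are semistable. By Lemma \ref{linear} we may take for $U'_p$ the hyperplane annihilated by $\tau_\alpha(p)$.

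Let $C^+$ be the core of $C$ if $d\le g-3$. If $d=g-2$, let it be the union of those components of the core which are not in spines.

\begin{lemma}\label{core}
In case (I) there is an isomorphism $f:C^+\to C'^+$ such that $\tau_\alpha\gamma_\alpha=\gamma'_{\alpha'}f$ for very general $\alpha$, and $f^*(\alpha'|_{C'^+})=\alpha|_{C^+}$ for all $\alpha$.
\end{lemma}

\begin{proof}
On each component of $C^+$ choose a countably infinite set of points $p$ to which Lemma \ref{transfer} applies. For very general $\alpha$, all of them satisfy $\tau_\alpha\gamma_\alpha(p)=\gamma'_{\alpha'}(p')$. Let $\gamma$, $\gamma'$, $\tau$ be the products of these maps over finitely many such $\alpha$, chosen so that $\gamma$ and $\gamma'$ embed the cores.

Only finitely many of the $p'$ lie on elliptic tails, since $\gamma'$ contracts these. If $d=g-2$, no $p'$ lies on a spine. Indeed, by Lemma \ref{transfer}(1) it is an isolated base point of a complete linear system, while smooth points of a component of a spine are linearly equivalent. So $\tau\gamma(C^+)\subset\gamma'(C'^+)$. Equality holds by symmetry, and this defines $f$.

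We have $f(p)=p'$ for almost all the chosen points, which gives the first formula. Hence $f^*(\omega_{C'}\otimes\alpha')=\omega_C\otimes\alpha$ on $C^+$ for very general $\alpha$. The second formula follows, because every element of $J$ is a quotient of two very general ones.
\end{proof}

\begin{lemma}\label{tails}
In case (I) there is a bijection $E\mapsto E'$ between the elliptic tails of $C$ and of $C'$ such that $\tau_\alpha\gamma_\alpha(E)=\gamma'_{\alpha'}(E')$ for general $\alpha$. There are isomorphisms $f_E:E\to E'$, preserving the points of attachment, with $f_E^*(\alpha'|_{E'})=\alpha|_E$ for all $\alpha$.
\end{lemma}

\begin{proof}
Take $D=z+D_0$ general of the multidegree in Lemma \ref{localiso}(2). By Theorem \ref{components}, $\rho(D)=\rho'(D')$ with $D'$ general of an admissible multidegree. The isomorphism $J\to J'$ carries $W(\sO(D))$ to $W(\sO(D'))$.

By Proposition \ref{generic}(1), the first set has exactly one divisorial component, with stabilizer $\ker(J\to J(E))$. The same proposition then shows that the only tight subcurve for $D'$ is an elliptic tail $E'$, and that $J\to J'$ induces an isomorphism $J(E)\to J(E')$. Any such isomorphism comes from an isomorphism $f_E$ of pointed curves. By symmetry $E\mapsto E'$ is a bijection.

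For general $\alpha$, the space $\tau_\alpha\langle D\rangle=\langle D'\rangle$ contains $\gamma'_{\alpha'}(E')$. This remains true if a point $c\in D_0$ is replaced by a general point $y$ of the same component. Since $D+y$ is semistable, the spans of $D$ and $D-c+y$ meet in $\langle D-c\rangle$. Intersecting over all $c$ leaves $\tau_\alpha\langle z\rangle$, as required.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $2\le d\le g-3$. Then $\phi_d:\Mg\to\sM$ is a closed immersion. Its image is the irreducible component of $\sM$ containing the $d$-th symmetric powers of smooth curves of genus $g$. The corresponding component of $M$ is isomorphic to $\overline M_g$.
\end{theorem}

\begin{proof}
We first show that, in case (I), $\psi$ comes from a unique isomorphism $C\to C'$. The isomorphism $f$ of cores and the isomorphisms $f_E$ agree at the points of attachment, because the paracanonical maps separate the points of the core. So they glue to an isomorphism $C\to C'$.

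Use it to identify the two curves. Then $\psi$ is an automorphism of $X$ with $\alpha'=\alpha$ for all $\alpha$, and $\tau_\alpha$ fixes $\gamma_\alpha(C)$ pointwise for very general $\alpha$. Let $\rho(D)$ be a general point of a component of $X$, and write $\psi\rho(D)=\rho(D')$. Then $W(\sO(D))=W(\sO(D'))$, and $\langle D\rangle=\langle D'\rangle$ for very general $\alpha$. By Proposition \ref{generic}(2), $D=D'$. As $X$ is reduced, $\psi$ is the identity. Uniqueness holds because $\mathrm{Aut}(C)$ acts faithfully on $J=\Pic^0X$ \cite[Theorem 1.13]{dm}.

Next we show that $\phi_d$ is injective on tangent spaces. This means that, in case (II), the deformation $C'$ is trivial. Let $z$ be a node of $C$ lying on an elliptic tail. By Lemma \ref{localiso}(2), near $\rho(z+D_0)$ the family $X(C')$ is the product of a neighborhood of $z$ in $C'$ with a smooth factor. A trivial deformation has a section through every point, whereas $uv=c\epsilon$ has one through the origin only if $c=0$. So $z$ is not smoothed. Hence $C'$ is glued along sections from a deformation $C'^+$ of the core and deformations $E'$ of the elliptic tails.

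If $E$ is nodal, then $E'$ is trivial as a pointed curve, since it keeps its node. If $E$ is smooth, the composite $J(E)\times\mathrm{Spec}\,R\to J'\to J(E')$ is an isomorphism, because it is one on the closed fiber. So again $E'$ is trivial.

Choose $\gamma$, $\gamma'$, $\tau$ as in the proof of Lemma \ref{core}, now including a general point of each elliptic tail among the points $p$. The map $\gamma'$ embeds $C'^+$. On each component of $C^+\times\mathrm{Spec}\,R$, the map $\tau\gamma$ sends infinitely many constant sections into $\gamma'(C'^+)$. It therefore factors through $\gamma'(C'^+)$. This gives a morphism $f:C^+\times\mathrm{Spec}\,R\to C'^+$ which is the identity on the closed fiber, and hence an isomorphism.

Let $s$ and $s'$ be the points of attachment of $E$ and $E'$, and let $p$ be the chosen point of $E$. Since $H^0(E',\omega_{C'}\otimes\alpha'|_{E'})$ is free of rank one,
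\[
\tau\gamma(s)=\tau\gamma(p)=\gamma'(p')=\gamma'(s').
\]
So $f(s)=s'$, and $C'$ is trivial.

Thus $\phi_d$ is a proper morphism of Deligne--Mumford stacks which is fully faithful on $\C$-points and injective on tangent spaces. It is therefore a closed immersion. Its image is an irreducible component by Theorem \ref{facts}(4). In characteristic zero, a closed immersion of such stacks induces a closed immersion of coarse spaces.
\end{proof}

\begin{example}\label{extra}
For $2\le d\le g-3$ the image of $\phi_d$ meets another component of $\sM$. Let $C$ consist of smooth curves $C_1$ and $C_2$ of genera $g-2$ and $2$, meeting at one point $s$. All subschemes of length $d$ of $C_1$ are slack. By Lemma \ref{localiso}(1), $X=C_1^{(d)}\cup Y$, with normal crossings along $s+C_1^{(d-1)}$.

Glue $Y$ instead to the divisor $y+C_1^{(d-1)}$, with $y\in C_1$ near $s$. This gives a family of stable varieties $X_y$. On the double locus $C_1^{(d-1)}$, the sheaf $\mathcal Ext^1(\Omega_{X_y},\sO_{X_y})$ is the product of the two normal bundles \cite{friedman}. It is trivial for $y=s$, by the local equation of $\sH$. So in general it is the norm of $\sO(y-s)$, which has no nonzero section when $y\neq s$. Every deformation of such an $X_y$ is locally trivial along this locus to all orders. Hence $X_y$ is not smoothable.
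\end{example}

\subsection{The two remaining degrees}

Let $C^{\mathrm{ax}}$ be the seminormal curve obtained by contracting each spine of $C$ to a point. A spine meeting the rest of $C$ in $k$ points is replaced by the singularity of the $k$ coordinate axes in $\C^k$. Such curves occur in Smyth's compactifications of the moduli of curves \cite{smyth}, and in the extension of the Torelli map by Han, Kass and Satriano \cite{hks}.

\begin{theorem}\label{axis}
Let $d=g-2\ge2$. Then $X(C)\cong X(C')$ if and only if $C^{\mathrm{ax}}\cong C'^{\mathrm{ax}}$. In particular, $\phi_{g-2}$ contracts the $(g-3)$-dimensional family of rational curves with $g$ fixed elliptic tails.
\end{theorem}

\begin{proof}
Suppose $X(C)\cong X(C')$. Lemmas \ref{core} and \ref{tails} give a bijection $K\mapsto K'$ between the blocks of positive genus, with isomorphisms $f:K\to K'$ such that $f^*(\alpha'|_{K'})=\alpha|_K$. For distinct such blocks, let $s(K,K_1)\in K$ be the separating node leading towards $K_1$. The curve $C^{\mathrm{ax}}$ is obtained from the disjoint union of these blocks by identifying $s(K,K_1)$ with $s(K_1,K)$ whenever no third one $K_2$ has $s(K_2,K)\neq s(K_2,K_1)$. So it suffices to show that $f$ sends $s=s(K,K_1)$ to $s(K',K_1')$.

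This is known if $K$ is an elliptic tail. Otherwise apply Lemma \ref{transfer} with the bundle $L$ of (b) and a general $p$. Lemmas \ref{linear} and \ref{core} give $p'=f(p)$. Since $p'$ is a base point of $V'_{\alpha'_p}$, the bundle $L'=(\alpha'_p)^{-1}(p')$ has a nonzero section. On $K'$ we have $L'=\sO(f(s))$. Elsewhere $L'$ has multidegree zero, and it is nontrivial on $K_1'$. So the section is nonzero on $K'$, where its only zero is $f(s)$, and it vanishes on the tail containing $K_1'$. Hence $f(s)=s(K',K_1')$.

For the converse we must show that $\phi_d$ is constant on the space $\overline M_{0,k}$ of moduli of a spine. The curves along which a single four-pointed component varies generate $H_2(\overline M_{0,k})$ \cite{keel}. Since $M$ is projective, it is enough to treat these. So let $\Sigma\to F=\overline M_{0,4}$ be the universal curve, with sections $s_1,\dots,s_4$, and attach a fixed tail $T_i$ of genus $g_i$ along $s_i$.

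We will find a curve of degree at most zero for $\omega_{\sX/F}$ through a general point of each component of $\sX_F$. This nef class is then big on no component, and Theorem \ref{facts}(3) finishes the proof. Such a general point is $\rho(D)$ with $D$ admissible. We extend $D$ to a section $\ell$ of $\sH_F\to F$, keeping its points on the tails fixed. The degree of $\omega_{\sX/F}$ on the image of $\ell$ is
\[
\deg\omega_{\sH/F}|_\ell-\beta/r,
\]
where $r$ is sufficiently divisible and $\beta$ is the degree of the base divisor of the relative $r$-canonical system on $\ell$. Let $a$ be the number of points of $D$ on $\Sigma$. Admissibility gives $a\le2$.

If $a=0$, then $\ell$ has degree zero by (\ref{canonical}).

If $a=2$, let the two points move as the zeros of a section of $\omega|_\Sigma=\omega_{\Sigma/F}(\sum s_i)$ with constant general residues. The direct image of $\omega|_\Sigma$ is trivialized by residues, and its quotient by this section is trivial. So again $\ell$ has degree zero.

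If $a=1$, the tails carry $g-3>\sum(g_i-1)$ points, so one of them, say $T_4$, is tight. Put $s_1,s_2,s_3$ at $0,1,\infty$, and keep the point of $D$ on $\Sigma$ constant. Then $\ell$ has degree one, and the point meets $s_4$ once.

On a chart $B$ near that fiber, the locus where the node $s_4$ persists pulls back to a divisor $\sum\Gamma_k\subset\sH$. Here a general point of $\Gamma_k$ has $k$ points on the side of $T_4$. The divisor $\Gamma=\Gamma_{g_4+1}$ meets $\ell$. It is covered by pencils on smooth tails, which have canonical degree $-1$ by (\ref{pencil}). A general such pencil meets $\Gamma_{g_4}$ once, transversally, and misses the $\Gamma_k$ with $k\ne g_4,g_4+1$. So it has degree $-1$ on $\Gamma$. It follows that every $r$-canonical form vanishes to order at least $r$ along $\Gamma$. Hence $\beta\ge r$, as required.
\end{proof}

\begin{example}\label{last}
Let $d=g-1$. The canonical model of $C^{(g-1)}$ for smooth $C$ is the theta divisor of its Jacobian. The theta divisor of any principally polarized abelian variety is a stable variety, by \cite[Theorem 17.13]{shaf} and adjunction. Since $\sM$ is separated, $X(C)$ is the theta divisor of $J(C)$ for every $C$ of compact type. For a smooth curve of genus $g-1$ with an elliptic tail, this does not depend on the point of attachment. So $\phi_{g-1}$ is not finite.
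\end{example}

Together, Theorems \ref{main} and \ref{axis} and Example \ref{last} show that $\phi_d$ is an isomorphism onto its image if and only if $d\le g-3$.

\end{document}
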